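# ADMISSIBLE CLOSURES IN THE SELF-CONSISTENT DESCRIPTION OF RELAXATION PROCESSES

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the self-consistent approach to relaxation in classical multiparticle systems, the chain of kinetic equations is closed by a relation $\phi_\nu=f(\phi_\mu)$ between two of its members. Such a closure respects the sum rules, but it need not give a nonnegative spectrum. It is known from mode-coupling theory that power series with nonnegative coefficients do give one. We prove the converse and so obtain an exact criterion. If $\nu-\mu\ge6$, or if $\nu-\mu\ge4$ and $f$ is not even, then the closure is physical for all values of the frequency parameters if and only if $f$ is such a series. Analyticity of $f$ is a conclusion, not an assumption. The same criterion holds in the mode-coupling approximation, $\nu-\mu=2$, for two correlators with a common kernel. Closures with fractional exponents are inadmissible for every $\nu-\mu\ge2$. In the Götze–Leutheusser equation, they fail at all sufficiently weak and at all sufficiently strong couplings.

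## 1. Introduction

Scattering intensities and kinetic coefficients are expressed through time correlation functions (TCFs). The projection operator technique [1] and the method of recurrence relations [2] give an exact chain of equations for a TCF and its memory functions. The chain is infinite, so a calculation requires a closure. A closure is physically meaningful only if its solution is a correlation function, that is, has a nonnegative spectrum.

Mokshin [3] formulated a self-consistent approach in which the closure relates members of the chain to each other and no model time dependence is imposed. It covers the equalization of time scales, $\phi_{\nu+1}=\phi_\nu$, and the mode-coupling approximation, $\phi_2=f(\phi_0)$ [4], [5]. It also allows scaling relations $\phi_\nu\propto\phi_\mu^{\,p}$ between arbitrary levels with arbitrary $p>0$, as well as weighted sums of powers. Fractional exponents were applied to supercooled liquids in [6]. The approach is intended to guarantee the sum rules and the other physical conditions, but [3] does not determine for which $f$ it does so.

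The rigorous results known to us give sufficient conditions. Haussmann [7] proved that the mode-coupling equations have a unique solution with a nonnegative spectrum when the kernel is a power series with nonnegative coefficients. Under such positivity assumptions, this was extended to completely monotone solutions [8], to mixtures and several decay channels [9], and to the existence of the long-time limit [10].

A converse is suggested by the theorems of Schoenberg [11] and Rudin [12]: a function that maps *every* positive definite function to a positive definite one is a power series with nonnegative coefficients. These theorems do not apply to a closure, which acts only on its own solutions. Those solutions form a family with finitely many parameters, and the family depends on the unknown $f$. We show that it is nevertheless rich enough. The idea is to let the closure damp one spectral line while a second line survives and probes $f$ at a reduced amplitude.

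In Sec. 2, we collect the necessary properties of the chain. In Sec. 3, we state and prove the criterion. In Sec. 4, we treat fractional exponents and the mode-coupling approximation, and we list the cases that remain open.

## 2. Correlation functions and the chain of kinetic equations

### 2.1. Basic properties.

By a TCF we mean a function $\phi(t)=\int e^{i\omega t}\mu(d\omega)$, where the spectrum $\mu$ is a symmetric probability measure. Equivalently, $\phi$ is real, even, continuous and positive definite, with $\phi(0)=1$. For $\operatorname{Re}s>0$, its Laplace transform satisfies
$$
\tilde\phi(s)=\int\frac{\mu(d\omega)}{s-i\omega},\qquad \operatorname{Re}\tilde\phi(s)\ge0,\qquad|\tilde\phi(s)|\le\frac1{\operatorname{Re}s}.
$$
The chain of kinetic equations with frequency parameters $\Delta_j>0$ is
$$
\dot\phi_j(t)=-\Delta_{j+1}\int_0^t\phi_{j+1}(\tau)\phi_j(t-\tau)\,d\tau,\qquad\phi_j(0)=1,\tag{1}
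$$
or $\tilde\phi_j=1/(s+\Delta_{j+1}\tilde\phi_{j+1})$. We use the following classical facts.

**A.** For continuous solutions of (1), $\phi_j$ is a TCF if and only if $\phi_{j+1}$ is a TCF [10], [13].

**B.** Products, convex combinations and continuous pointwise limits of TCFs are TCFs. The time average of a continuous positive definite function is the weight of its spectrum at zero, and is therefore nonnegative. For measures of bounded mass, convergence of the transforms $\tilde\phi$ implies vague convergence. If no mass is lost, the Fourier transforms converge locally uniformly [13], [14].

**C.** If a positive definite function is $C^\infty$ near the origin, its spectrum has all moments. If it is analytic near the origin, its spectrum has an exponential moment [14].

**D.** (Bernstein.) A continuous function whose forward differences of all orders $k\ge0$ are nonnegative on an open interval is analytic there [15].

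**E.** (Pringsheim.) If a function is real analytic on $[0,1)$ and its Taylor coefficients at $0$ are nonnegative, then its Taylor series converges to it on $[0,1)$ [16].

### 2.2. Finite chains and weak coupling.

Let $J$ be the symmetric tridiagonal matrix with rows $0,\dots,d-1$, zero diagonal, and off-diagonal entries $\sqrt{\Delta_1},\dots,\sqrt{\Delta_{d-1}}$. For an eigenvalue $\lambda$, let $w_\lambda$ and $v_\lambda$ be the squares of the first and last components of the unit eigenvector. Every symmetric probability measure with exactly $d$ atoms equals $\sum_\lambda w_\lambda\delta_\lambda$ for some such $J$ [13].

Put $Q(z)=\det(z-J)$. The corner entry of $(z-J)^{-1}$ is $\sqrt{\Delta_1\cdots\Delta_{d-1}}/Q(z)$, and taking residues gives
$$
w_\lambda v_\lambda=\frac{\Delta_1\cdots\Delta_{d-1}}{Q'(\lambda)^2}.\tag{2}
$$

Let $\phi_d$ be any TCF, and set $R=(s-iJ)^{-1}$ and $e=d-1$. The continued fraction for $\tilde\phi_0$ is the $(0,0)$ entry of the inverse of $s-iJ$ with $\Delta_d\tilde\phi_d$ added to its last diagonal entry. Hence
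$$
\tilde\phi_0=R_{00}-\frac{\Delta_d\tilde\phi_d\,R_{0e}^2}{1+\Delta_d\tilde\phi_d\,R_{ee}}.\tag{3}
$$
In particular, for fixed $J$ and $\Delta_d\to0$,
$$
\phi_0(t)\to\sum_\lambda w_\lambda e^{i\lambda t}\tag{4}
$$
for any choice of the TCFs $\phi_d$.

To resolve the shape of a line, fix $J$ and $g>0$, and put $\Delta_d=g\varepsilon^2$ and $s=i\lambda+\varepsilon\zeta$. As $\varepsilon\to0$,
$$
\varepsilon R_{00}\to w_\lambda/\zeta,\qquad\varepsilon R_{ee}\to v_\lambda/\zeta,\qquad(\varepsilon R_{0e})^2\to w_\lambda v_\lambda/\zeta^2 .
$$
The function $\kappa_\lambda(\zeta)=\varepsilon\tilde\phi_d(i\lambda+\varepsilon\zeta)$ satisfies $|\kappa_\lambda|\le1/\operatorname{Re}\zeta$ and $\operatorname{Re}\kappa_\lambda\ge0$. Thus $|1+gv_\lambda\kappa_\lambda/\zeta|\ge\operatorname{Re}\zeta/|\zeta|$, and (3) yields
$$
\varepsilon\tilde\phi_0(i\lambda+\varepsilon\zeta)=\frac{w_\lambda}{\zeta+gv_\lambda\kappa_\lambda(\zeta)}+o(1).\tag{5}
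$$
The error is uniform in $\phi_d$ and in $\zeta$ on compact subsets of $\operatorname{Re}\zeta>0$.

## 3. Self-consistent closure

Under a closure $\phi_\nu=f(\phi_\mu)$, the levels $\mu,\dots,\nu$ form a closed system, and by fact A the levels below $\mu$ inherit positivity. We therefore set $\mu=0$ and consider Eqs. (1) for $j=0,\dots,d-1$ together with
$$
\phi_d(t)=f(\phi_0(t)).\tag{6}
$$
We call $d$ the *depth* of the closure. Throughout, $f$ is real and continuous on $[-1,1]$, $f(1)=1$, and $f$ has a finite left derivative at $1$. The last condition says that the next frequency parameter, $\Delta_{d+1}=f'(1)\Delta_1$, is finite.

A solution of (1), (6) is *physical* if $\phi_0$ is a TCF. Then all of $\phi_0,\dots,\phi_d$ are TCFs, and the sum rules fixed by $\Delta_1,\dots,\Delta_d$ hold. The function $f$ is *admissible at depth $d$* if a physical solution exists for all positive $\Delta_1,\dots,\Delta_d$.

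**Theorem 1.** *Let $d\ge6$, or let $d\in\{4,5\}$ and let $f$ not be even. The following conditions are equivalent.*

*(a) $f(x)=\sum_{n\ge0}a_nx^n$ on $[-1,1]$ with all $a_n\ge0$.*

*(b) $f$ is admissible at depth $d$.*

*(c) For all $\Delta_1,\dots,\Delta_{d-1}>0$, a physical solution exists for some sequence of values $\Delta_d\to0$.*

*Moreover, for every $d\ge1$ and without a parity restriction, (a) implies (b) and the physical solution is unique.*

Thus, at these depths, every other closure has no physical solution for some choice of $\Delta_1,\dots,\Delta_{d-1}$ and all sufficiently small $\Delta_d$.

The limit (4) alone cannot prove this. For example, take $f(x)=(dx^2-1)/(d-1)$. It maps every function (4) to a TCF, because the square of (4) has weight $\sum w_\lambda^2\ge1/d$ at zero frequency. Yet this $f$ violates (a). The self-consistent damping of the lines must therefore be used.

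### 3.1. Sufficiency.

This part is the iteration argument of [7], written for an arbitrary depth. Assume (a). Given a TCF $\phi_d$, Eqs. (1) produce TCFs $\phi_{d-1},\dots,\phi_0$, and $f(\phi_0)$ is again a TCF. For two inputs, distinguished by a bar,
$$
\phi_j-\bar\phi_j=-\Delta_{j+1}\,\phi_j*\bar\phi_j*(\phi_{j+1}-\bar\phi_{j+1}),
$$
where $*$ denotes convolution on $[0,t]$ and $|\phi_j*\bar\phi_j|\le t$. The set of TCFs is complete in the norm $\sup_{t\ge0}e^{-\sigma t}|\cdot|$. In this norm, the map $\phi_d\mapsto f(\phi_0)$ has Lipschitz constant at most $f'(1)\Delta_1\cdots\Delta_d\,\sigma^{-2d}$. For large $\sigma$, it is a contraction and has a unique fixed point.

Hence (a) implies (b), which obviously implies (c). In Secs. 3.2 and 3.3, we assume (c) and derive (a). We may suppose that $f$ is not constant.

### 3.2. Damping of one spectral line.

Let $B$ be the set of amplitudes $b\in(0,1]$ for which $f(b\cos\psi)$ has nonnegative Fourier coefficients. In terms of the Chebyshev polynomials, $b\in B$ means that
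$$
f(bx)=\sum_{n\ge0}\gamma_n(b)T_n(x),\qquad\gamma_n(b)\ge0,\quad|x|\le1.\tag{7}
$$
The set $B$ is closed in $(0,1]$. Our aim is to prove that $B=(0,1]$.

**1. A single line.** Choose matrices $J$ whose measures $\sum w_\lambda\delta_\lambda$ tend to $(\delta_1+\delta_{-1})/2$. For each, choose a physical solution with $\Delta_d$ sufficiently small. By (4), $\phi_0(t)\to\cos t$, so $f(\cos t)$ is a TCF. Therefore
$$
1\in B.\tag{8}
$$
This step is valid for every $d\ge2$.

Since $1-f(\cos t)=O(t^2)$, Fatou's lemma gives $\sum n^2\gamma_n(1)<\infty$. As $|T_n'|\le n^2$ on $[-1,1]$, series (7) with $b=1$ can be differentiated termwise, and $f\in C^1[-1,1]$.

**2. Two lines with different damping.** Fix $b\in(0,1)$. We choose matrices $J_n$ with eigenvalues $\pm1$ and $\pm\Lambda_n$, whose weights satisfy $w_1\to(1-b)/2$ and $w_{\Lambda_n}\to b/2$. The weights of all other eigenvalues tend to zero. There are two cases.

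*Case I: $d\ge6$.* Take $\Lambda_n=2$ and add the eigenvalues $\pm(1+1/n)$, $n\ge2$. The remaining $d-6$ eigenvalues are fixed at $\pm3,\pm4,\dots$, and at $0$ if $d$ is odd. Then $Q'(1)/Q'(2)=O(1/n)$.

*Case II: $d=4$ or $5$.* Take $\Lambda_n=n$, and add the eigenvalue $0$ if $d=5$. Then $|Q'(1)/Q'(n)|=n^{3-d}$.

In both cases, (2) gives
$$
v_{\Lambda_n}/v_1\to0.\tag{9}
$$

By (c), we can choose $\varepsilon_n\le1/n$ such that a physical solution exists for $\Delta_d=\varepsilon_n^2/v_1$. We take $\varepsilon_n$ so small that, for $\lambda=1$ and $\lambda=\Lambda_n$, the error in (5) is less than $1/n$ on the set $|\zeta|\le n$, $\operatorname{Re}\zeta\ge1/n$. By Montel's theorem, we pass to a subsequence on which $\kappa_1\to\kappa$, where $|\kappa|\le1/\operatorname{Re}\zeta$. From (5) and (9),
$$
\varepsilon_n\tilde\phi_0(i+\varepsilon_n\zeta)\to\frac{1-b}2\,\frac1{\zeta+\kappa(\zeta)},\qquad
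\varepsilon_n\tilde\phi_0(i\Lambda_n+\varepsilon_n\zeta)\to\frac b{2\zeta}.\tag{10}
$$

The left-hand sides are the transforms of the spectrum of $\phi_0$, centered at $1$ or $\Lambda_n$ and magnified by $1/\varepsilon_n$. These magnified measures therefore converge vaguely to $\frac{1-b}2\alpha$ and $\frac b2\delta_0$, where $\alpha$ has the transform $1/(\zeta+\kappa)$. Letting $\zeta\to+\infty$ shows that $\alpha$ has mass $1$.

Together with their mirror images at $-1$ and $-\Lambda_n$, the two limit measures have total mass $1$. Hence no mass escapes from the four windows of width $O(\varepsilon_n)$ around these points. With $A(\tau)=\int e^{ix\tau}\alpha(dx)$, we obtain
$$
\phi_0(\tau/\varepsilon_n)=(1-b)\operatorname{Re}\big[A(\tau)e^{i\tau/\varepsilon_n}\big]+b\cos(\Lambda_n\tau/\varepsilon_n)+o(1),\tag{11}
$$
locally uniformly in $\tau$.

**3. The envelope equation.** Let $\langle\cdot\rangle$ denote the following average over two angles $\theta$ and $\psi$. In Case I, $\theta$ is uniform and $\psi=2\theta$. In Case II, the angles are independent and uniform.

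For a bounded continuous function $G$ that is periodic in both angles,
$$
G(\tau,\tau/\varepsilon_n,\Lambda_n\tau/\varepsilon_n)\to\langle G(\tau,\theta,\psi)\rangle
$$
weakly against integrable functions of $\tau$. For trigonometric polynomials in the angles, this is the Riemann–Lebesgue lemma. The general case follows by approximation.

For $|z|\le1$ and integer $l$, define
$$
\Phi(z)=(1-b)\operatorname{Re}(ze^{i\theta})+b\cos\psi,\qquad
H(z)=\langle f(\Phi(z))e^{-i\theta}\rangle,\qquad
C_l(z)=\langle f(\Phi(z))e^{-il\psi}\rangle .
$$
By (6) and (11), we have the weak limits
$$
e^{-i\tau/\varepsilon_n}\phi_d(\tau/\varepsilon_n)\to k(\tau):=H(A(\tau)),\qquad
e^{-il\Lambda_n\tau/\varepsilon_n}\phi_d(\tau/\varepsilon_n)\to C_l(A(\tau)).
$$
The functions on the left are positive definite and bounded by $1$. Positive definiteness can be tested by integration against compactly supported functions, so the continuous limits $k(\tau)$ and $C_l(A(\tau))$ have the same two properties.

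The first limit also gives $\kappa=\tilde k$. Hence $\tilde A=1/(\zeta+\tilde k)$, that is,
$$
\dot A(\tau)=-\int_0^\tau H(A(\tau'))\,A(\tau-\tau')\,d\tau',\qquad A(0)=1.\tag{12}
$$
The function $H$ is Lipschitz and satisfies $H(z^*)=H(z)^*$. By Gronwall's inequality, (12) has at most one solution with $|A|\le1$. Since $A^*$ is also a solution, $A$ and $k$ are real, and therefore even.

The substitution $\theta\to\theta+\pi$ shows that $H$ is odd. For real $y$, we can thus write $H(y)=(1-b)\,y\,W(b,y)$, where
$$
W(b,y)=\int_0^1\big\langle f'\big((1-b)uy\cos\theta+b\cos\psi\big)\cos^2\theta\big\rangle\,du.\tag{13}
$$
The function $W$ is continuous on $[0,1]\times[-1,1]$ and even in $y$.

**4. Decay of the envelope.** On the line $\zeta=\sigma+ix$ with $\sigma>0$, put $X=\operatorname{Re}\tilde A\ge0$ and $Y=\operatorname{Re}\tilde k\ge0$. We have
$$
X=\frac{\sigma+Y}{|\zeta+\tilde k|^2}\le\frac1{\sigma+Y}.
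$$
Thus $XY\le1$, and consequently $XY\le\sqrt{XY}\le(X+Y)/2$.

The Fourier transforms of $e^{-\sigma|\tau|}A$ and $e^{-\sigma|\tau|}k$ are $2X$ and $2Y$. In particular, $\int X\,dx=\pi$ and $\int Y\,dx=\pi k(0)\le\pi$. Parseval's identity gives
$$
(1-b)\int_{-\infty}^\infty e^{-2\sigma|\tau|}A(\tau)^2\,W(b,A(\tau))\,d\tau=\frac2\pi\int XY\,dx\le2.\tag{14}
$$

Suppose that $W(b,y)>0$ for all $|y|\le1$. Letting $\sigma\to0$ in (14) shows that $A$ is square integrable. Since $C_l$ is Lipschitz, the time average of $C_l(A(\tau))$ equals $C_l(0)$. This average is nonnegative by fact B. But $C_l(0)$ is the $l$th Fourier coefficient of $f(b\cos\psi)$. We have proved the implication
$$
0<b<1\ \text{ and }\ \min_{|y|\le1}W(b,y)>0\quad\Longrightarrow\quad b\in B.\tag{15}
$$

### 3.3. Continuation in the amplitude.

It remains to verify the hypothesis of (15). We show that it follows from positivity at larger amplitudes. Suppose that $[\beta,1]\subset B$ for some $\beta\in(0,1]$. We use the identity
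$$
T_n'(\cos\psi)=n\sum_{j=0}^{n-1}e^{i(n-1-2j)\psi},\tag{16}
$$
which shows that differentiation preserves nonnegativity of Chebyshev coefficients. The regularization in the next step follows the usual pattern of proofs of Schoenberg-type theorems [12], [17].

**1. Analyticity.** Let $\beta<1$. Define $f_\eta(x)=\int f(ux)\rho_\eta(u)\,du$, where $\rho_\eta$ is a smooth probability density with compact support in $(1-\eta,1)$. The function $f_\eta$ is $C^\infty$ on $(0,1)$.

For $\beta/(1-\eta)<r<1$, the function $f_\eta(r\cos\psi)$ has nonnegative Fourier coefficients and is smooth near $\psi=0$. By fact C, these coefficients decay faster than any power. The Chebyshev series of $f_\eta(rx)$ can therefore be differentiated termwise any number of times. Since $T_n^{(k)}(1)\ge0$, we obtain $f_\eta^{(k)}(r)\ge0$ for all $k\ge0$.

Letting $\eta\to0$, we see that all forward differences of $f$ are nonnegative on $(\beta,1)$. By fact D, $f$ is analytic on this interval.

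For $\beta<r<1$, the positive definite function $f(r\cos\psi)$ is now analytic near $\psi=0$. By fact C, the coefficients $\gamma_n(r)$ decay exponentially, so $f$ is analytic on $(-r,r)$. Hence $f$ is analytic on $(-1,1)$. Differentiating (7) and using (16), we conclude that
$$
f^{(k)}(b\cos\psi)\ \text{ has nonnegative Fourier coefficients for all }k\ge0,\ \beta\le b<1.\tag{17}
$$

**2. Positivity of the damping.** We now allow $\beta=1$ as well. In either case, series (7) at $b=\beta$ can be differentiated once termwise. In Case I, $\cos^2\theta=(1+\cos\psi)/2$. Using (16), we find
$$
W(\beta,0)=\big\langle f'(\beta\cos\psi)\cos^2\theta\big\rangle=\frac1{2\beta}\times
\begin{cases}\sum_{n\ge1}n\gamma_n(\beta),&\text{Case I},\\[1mm]
\sum_{n\ \mathrm{odd}}n\gamma_n(\beta),&\text{Case II}.\end{cases}\tag{18}
$$
If this vanished, $f$ would be constant (Case I) or even (Case II) on $[-\beta,\beta]$. The same would then hold on $[-1,1]$, by analyticity when $\beta<1$. Both possibilities are excluded, so $W(\beta,0)>0$.

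If $\beta=1$, then $W(\beta,y)$ does not depend on $y$. If $\beta<1$, it is analytic in $y$ on $(-1,1)$, and its $k$th Taylor coefficient at $y=0$ is
$$
\frac{(1-\beta)^k}{(k+1)!}\big\langle f^{(k+1)}(\beta\cos\psi)\cos^{k+2}\theta\big\rangle .
$$
By (17), this is the average of a product of trigonometric series with nonnegative coefficients, so it is nonnegative. Fact E, together with evenness and continuity in $y$, gives
$$
W(\beta,y)\ge W(\beta,0)>0,\qquad|y|\le1.\tag{19}
$$

**3. Completion of the proof.** By (8), we can define $\beta=\inf\{b>0:[b,1]\subset B\}$. Suppose that $\beta>0$. Since $B$ is closed, $[\beta,1]\subset B$, and (19) holds. By uniform continuity of $W$, we have $\min_yW(b,y)>0$ for all $b$ slightly smaller than $\beta$. By (15), these amplitudes belong to $B$, contrary to the definition of $\beta$.

Hence $B=(0,1]$. The function $f$ is analytic on $(-1,1)$, and (17) at $\psi=0$ gives $f^{(k)}(b)\ge0$ for all $b\in(0,1)$. Letting $b\to0$, we obtain $a_k=f^{(k)}(0)/k!\ge0$. By fact E, $f(x)=\sum a_kx^k$ on $(-1,1)$. Monotone convergence gives $\sum a_k=1$, so the identity extends to the endpoints. Theorem 1 is proved. ∎

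## 4. Scaling closures and the mode-coupling approximation

At depth $d=2$, Eqs. (1), (6) reduce to the frictionless Götze–Leutheusser equation
$$
\ddot\phi_0+\Delta_1\phi_0+\Delta_2\int_0^tm(t-\tau)\dot\phi_0(\tau)\,d\tau=0,\qquad m=f(\phi_0),\tag{20}
$$
with $\phi_0(0)=1$ and $\dot\phi_0(0)=0$. The ratio $\Delta_2/\Delta_1$ is the coupling constant, and its large values correspond to the glassy side of the model.

**1. Fractional exponents.** The scaling closures of [3] have the form
$$
f(x)=\sum_{i=1}^Ic_ix^{p_i}\quad(0\le x\le1),\qquad\sum_ic_i=1,\tag{21}
$$
with distinct exponents $p_i>0$ and nonzero real weights $c_i$. We allow any continuous extension to $x<0$.

**Theorem 2.** *If at least one exponent in (21) is not an integer, then $f$ is not admissible at any depth $d\ge2$. For $d=2$, there are constants $0<\lambda_-\le\lambda_+<\infty$ such that (20) has no physical solution when $\Delta_2/\Delta_1<\lambda_-$ or $\Delta_2/\Delta_1>\lambda_+$.*

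*Weak coupling.* Suppose that $f$ is admissible at a depth $d\ge2$, or that $d=2$ and physical solutions exist along a sequence $\Delta_2/\Delta_1\to0$. As in (8), $f(\cos\psi)$ is positive definite. It is analytic near $\psi=0$, and hence everywhere by fact C. Taking $\psi$ near $\pi/2$ shows that $f$ is analytic at $x=0$. This is impossible if (21) contains a noninteger exponent.

*Strong coupling.* Here only the behavior of $f$ near $x=1$ matters. We have $f^{(n)}(1)=n!\sum_ic_i\binom{p_i}n$. For large $n$, the terms with integer $p_i$ vanish, and the others satisfy
$$
\binom pn\sim\frac{(-1)^n\,n^{-p-1}}{\Gamma(-p)}.
$$
The smallest noninteger exponent dominates, so the signs eventually alternate. Fix $n\ge1$ with $f^{(n)}(1)<0$.

Rescale time so that $\Delta_2=1$ and $\Delta_1=a$, and suppose that a physical solution exists. By (20), it is smooth on a short interval $[0,t_0)$. Its Taylor coefficients at $0$ are determined recursively. They are polynomials in $a$, and the odd ones vanish. The same holds for $m$. Thus the TCF $m$ is smooth across $t=0$, and its spectrum $\mu_2$ has all moments.

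We arrange the two formal Taylor series in powers of $a$:
$$
\phi_0=1+\sum_{j\ge0}a^{j+1}\chi_j(t),\qquad m=1+\sum_{j\ge1}a^jm_j(t).
$$
Equation (20) gives $\chi_0=\cos t-1$. For $j\ge1$, it gives
$$
m_j=\sum_{k=1}^j\frac{f^{(k)}(1)}{k!}\sum_{i_1+\dots+i_k=j-k}\chi_{i_1}\cdots\chi_{i_k},\qquad
\ddot\chi_j+\chi_j=-\chi_{j-1}-\sum_{i=1}^jm_i*\dot\chi_{j-i},\tag{22}
$$
with $\chi_j(0)=\dot\chi_j(0)=0$.

Let $E_j$ be the span of the functions $t^re^{ilt}$ with integers $r\ge0$ and $|l|\le j$. This space is closed under differentiation and convolution, and $E_iE_j\subset E_{i+j}$. For $j\ge1$, it is also closed under solving $\ddot\chi+\chi=h$. Induction in (22) shows that $m_j\in E_j$ and $\chi_j\in E_{\max(1,j)}$.

Now $\max(1,i)\le i+1$, with equality only for $i=0$. Every product in $m_j$ except $\chi_0^{\,j}$ therefore lies in $E_{j-1}$. It follows that
$$
m_n-\frac{f^{(n)}(1)}{2^{n-1}n!}\cos nt\in E_{n-1}.\tag{23}
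$$

Put $P(\omega)=\omega^M\prod_{l=1}^{n-1}(\omega^2-l^2)^M$. For sufficiently large $M$, the operator $P(-i\,d/dt)$ annihilates $1,m_1,\dots,m_{n-1}$ and the left-hand side of (23). Consequently,
$$
\int P(\omega)^2\mu_2(d\omega)=\big[P(-i\,d/dt)^2m\big](0)=\frac{P(n)^2f^{(n)}(1)}{2^{n-1}n!}\,a^n+O(a^{n+1}).
$$
The right-hand side is a fixed polynomial in $a$, and it is negative for all small $a>0$. The left-hand side is nonnegative. This contradiction proves Theorem 2. ∎

Combining Theorem 2 with Sec. 3.1 settles the scaling family with positive weights. *At every depth $d\ge2$, a closure (21) with $c_i>0$ is admissible if and only if it is a polynomial on $[-1,1]$.* Indeed, admissibility forces integer exponents and analyticity on $(-1,1)$, which fixes the extension to $x<0$. In particular, the kernel $c_1\phi_0+c_2\phi_0^{\,p}$ of [3], with $c_2>0$ and noninteger $p$, cannot be used throughout the glassy range.

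**2. Two correlators with a common kernel.** The large depth in Theorem 1 is needed only to produce two lines with very different damping. Two correlators provide such lines already at depth two.

Let $F_1$ and $F_2$ each satisfy the integro-differential equation in (20), with their own parameters $\Delta_1^{(i)},\Delta_2^{(i)}$ and the common kernel
$$
m=f\big((1-b)F_1+bF_2\big),\qquad0<b<1.
$$

**Theorem 3.** *A solution in which $F_1$ and $F_2$ are TCFs exists for all $b$ and all positive frequency parameters if and only if $f$ satisfies condition (a).*

Sufficiency follows from the contraction argument of Sec. 3.1 applied to $m$.

For necessity, take $\Delta_1^{(1)}=1$ and $\Delta_1^{(2)}=4$. Letting $b$ and both parameters $\Delta_2^{(i)}$ tend to zero gives (8). Next fix $b$ and take $\Delta_2^{(1)}=2\varepsilon_n^2$ and $\Delta_2^{(2)}=2\varepsilon_n^2/n$, with $\varepsilon_n$ sufficiently small. Each two-site chain has $w_\lambda=v_\lambda=1/2$. Applying (5) to the two chains separately gives (10) and (11) for the function $(1-b)F_1+bF_2$, with $\Lambda_n=2$. The rest of the proof in Case I uses only these relations, the closure, and the positive definiteness of the kernel. It therefore applies unchanged. ∎

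**3. Small depths.** Some restriction on the depth in Theorem 1 is necessary. For $d=1$ and $f(x)=x$, the solution is $\phi_0=2J_1(u)/u$ with $u=2\sqrt{\Delta_1}\,t$. The Bessel function satisfies $J_1\ge0$ on $[0,3]$ and $|J_1|\le1/\sqrt2$, so $\phi_0>-1/2$. Any continuous modification of $f$ on $[-1,-1/2)$ is therefore also admissible at depth one.

For a single correlator, we have not decided whether (a) is necessary at depths $2$ and $3$, or for even $f$ at depths $4$ and $5$. In these cases, Theorem 2 and the necessary condition (8) still apply. For instance, (8) shows that the kernel $c_1x+c_2x^2$ is admissible at a depth $d\ge2$ exactly when $c_1,c_2\ge0$. Theorem 2 makes no assertion about couplings between $\lambda_-$ and $\lambda_+$, and it does not estimate the size of the negative part of the spectrum.
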